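\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\hub}{\mathit{hub}}
\newcommand{\inner}{\mathit{inner}}

\begin{document}

\title{Short Proofs on the Readability of Overlap Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The readability of a bipartite graph is the least length of strings whose suffix--prefix overlaps represent its edges. Chikhi, Medvedev, Milani\v{c} and Raskhodnikova characterized it by edge weights: exactly for trees, within a factor of two for $C_4$-free graphs, and through $\hub(G)\le r(G)\le 2^{\hub(G)}-1$ in general. We give short, self-contained proofs of all three statements and of their linear lower bound for Hadamard graphs. We also show that the general upper bound is sharp up to a factor of four, and that almost all graphs have readability $2^{\Omega(n/\log n)}$.
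\end{abstract}

\section{Introduction}

This paper revisits readability, a parameter that measures how long strings must be if their overlaps are to form a prescribed graph. The question comes from genome assembly, where the vertices are sequenced fragments and an arc records that one fragment ends the way another begins. Braga and Meidanis~\cite{BM02} proved that every digraph arises in this way, using strings of length exponential in the maximum degree.

Chikhi, Medvedev, Milani\v{c} and Raskhodnikova~\cite{CMMR16} defined readability and reduced its study to bipartite graphs. Their central result describes the parameter without strings. It has three parts, for trees, for general graphs and for $C_4$-free graphs (Theorems~\ref{thm:tree}, \ref{thm:hub} and~\ref{thm:cfour} below), and it leads to an explicit linear lower bound (Theorem~\ref{thm:hadamard}). Later work~\cite{Jov16,CJK18} treats integer programs, chain graphs, grids and readability two. We know of no simpler proofs of these four theorems than the original ones.

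For trees and $C_4$-free graphs, the original proof inserts the edges one at a time. It excludes unwanted overlaps after each insertion by a three-case analysis, supported by a second induction that tracks where letters occur. General graphs get a separate construction, with an invariant about twins and another inductive proof of correctness.

We avoid these intermediate labelings and check only the final one. For a tree, we place the labels on the integer line. An unwanted overlap would then have to lie in two disjoint intervals. For a general graph, we attach strings to bicliques rather than to vertices, so that no invariant about twins has to be maintained. The same formula covers $C_4$-free graphs, where only the length estimate changes. We prove the linear lower bound directly, without any characterization. Finally, a one-paragraph argument replaces the counting bound $\Omega(n/\log n)$ of~\cite{CMMR16} by $2^{\Omega(n/\log n)}$. This answers, in the negative, their question of whether readability is polynomially bounded.

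Several ingredients are borrowed. The concatenation in~\eqref{eq:S} and the idea of examining the largest letter of an overlap were used for matchings by Braga and Meidanis; see the account in~\cite[Chapter~2]{Jov16}. Giving a whole biclique one letter is due to~\cite{CMMR16}. The lower bounds in the three characterizations and Lemma~\ref{lem:dt} are condensed forms of arguments in that paper. To our knowledge, the interval proof for trees, the deduction of the $C_4$-free case from the general construction, and Theorem~\ref{thm:exp} are new. None of our proofs relies on a result from these papers.

\section{Preliminaries}

\paragraph{General definitions and notation.}
A string $x$ \emph{overlaps} a string $y$ if some nonempty suffix of $x$ is a prefix of $y$. A dot denotes concatenation, and $[k]=\{1,\dots,k\}$. We write a bipartite graph as $G=(V_s,V_p,E)$, put $V=V_s\cup V_p$, and let $N(x)$ be the neighborhood of $x$. The letters $u,u'$ always denote vertices of $V_s$, and $v,v'$ vertices of $V_p$. A \emph{biclique} is a complete bipartite graph, and \emph{twins} are vertices with equal neighborhoods. To avoid trivialities, $G$ always has at least one edge.

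\paragraph{Readability of bipartite graphs.}
An \emph{overlap labeling} $\ell$ gives the vertices strings of a common length, over any alphabet, so that $\ell(u)$ overlaps $\ell(v)$ exactly when $uv\in E$. The least possible length is the \emph{readability} $r(G)$. In constructions we may use unequal lengths. Indeed, pad the labels of $V_s$ on the left with one new letter, and those of $V_p$ on the right with another; neither letter can occur in an overlap.

We write $\inner_i(x)$ for the last $i$ letters of $\ell(x)$ if $x\in V_s$, and for the first $i$ letters if $x\in V_p$. A \emph{decomposition of size $k$} is a weight function $w:E\to[k]$. An overlap labeling $\ell$ of length $k$ defines one, the \emph{$\ell$-decomposition}, in which $w(uv)$ is the least $i\ge1$ with $\inner_i(u)=\inner_i(v)$.

\paragraph{Readability of digraphs.}
For a digraph $D$, possibly with loops, the labels must be distinct and of equal length, and the arcs correspond to overlaps shorter than a whole label. The least possible length is $r(D)$. Let $G$ have a copy of $V(D)$ as each part, and an edge from the $V_s$-copy of $x$ to the $V_p$-copy of $y$ for each arc $(x,y)$. Dropping the first letter of each label for $V_s$, and the last letter for $V_p$, shows that $r(G)\le r(D)$. Thus lower bounds pass from bipartite graphs to digraphs.

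\section{Graph theoretic characterizations}

We now prove the three characterizations. The first two subsections are independent of each other.

\subsection{Trees}

A decomposition obeys the \emph{$P_4$-rule} if $b\ge a+c$ whenever an induced three-edge path has consecutive weights $a,b,c$ with $b\ge\max\{a,c\}$.

\begin{theorem}[\cite{CMMR16}]\label{thm:tree}
The readability of a tree is the least size of a decomposition that obeys the $P_4$-rule.
\end{theorem}

The rule comes from the following fact, which holds in every bipartite graph.

\begin{lemma}\label{lem:cross}
In an $\ell$-decomposition, let $uv'$, $uv$, $u'v$ be edges, not necessarily distinct, of weights $a,b,c$. If $\max\{a,c\}\le b<a+c$, then $u'v'$ is an edge. In particular, every $\ell$-decomposition obeys the $P_4$-rule.
\end{lemma}

\begin{proof}
Let $z=\inner_b(u)=\inner_b(v)$. The first $c$ letters of $z$ end $\ell(u')$, and the last $a$ letters of $z$ begin $\ell(v')$. These two pieces share $a+c-b>0$ positions of $z$, which spell a suffix of $\ell(u')$ and a prefix of $\ell(v')$.
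\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
By Lemma~\ref{lem:cross}, it suffices to turn a decomposition $w$ of size $k$ that obeys the rule into an overlap labeling of length $k$. As the graph is a tree, there are integers $h(x)$ with $h(u)-h(v)=w(uv)$ for every edge $uv$. Give that edge the interval $I(uv)=\{h(v)+1,\dots,h(u)\}$. For an integer $i$, let the letter $c_i(x)$ be the pair consisting of $i$ and the component of $x$ in the spanning forest with edge set $\{e\mid i\in I(e)\}$. Put
\[
\ell(u)=c_{h(u)-k+1}(u)\cdots c_{h(u)}(u),\qquad
\ell(v)=c_{h(v)+1}(v)\cdots c_{h(v)+k}(v).
\]
If $uv$ is an edge, then $c_i(u)=c_i(v)$ for all $i\in I(uv)$, so the labels overlap.

Conversely, suppose that $\ell(u)$ overlaps $\ell(v)$ but the path $e_1,\dots,e_m$ from $u$ to $v$ has $m\ge3$. Letters record their indices, so the overlap occupies the nonempty interval $J=\{h(v)+1,\dots,h(u)\}$. They also record components, so $J\subseteq I(e_j)$ for all $j$. Now $I(e_2)$ starts where $I(e_1)$ starts, and it contains $h(u)$, the last point of $I(e_1)$. Hence $w(e_2)\ge w(e_1)$, and symmetrically $w(e_{m-1})\ge w(e_m)$. So the path has a heaviest edge $e_j$ with $1<j<m$. The intervals $I(e_{j-1})$ and $I(e_{j+1})$ lie at opposite ends of $I(e_j)$, and the $P_4$-rule makes them disjoint. Yet both contain $J$, a contradiction.
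\end{proof}

\subsection{General graphs}

Given a decomposition, let $G_i$ be the spanning subgraph formed by the edges of weight $i$, and let $N_i(x)$ be the neighborhood of $x$ in $G_i$. The \emph{HUB-rule} of~\cite{CMMR16} asks that each $G_i$ be a disjoint union of bicliques, and that non-isolated twins of $G_i$ be twins in every $G_j$ with $j<i$. The first condition just says that vertices with a common neighbor in $G_i$ are twins there. So the whole rule reads
\begin{equation}\label{eq:H}
N_i(x)\cap N_i(y)\ne\emptyset\quad\Longrightarrow\quad N_j(x)=N_j(y)\ \text{ for all } j\le i.
\end{equation}
Let $\hub(G)$ be the least size of a decomposition that satisfies~\eqref{eq:H}. It exists, since any injective $w$ qualifies.

\begin{theorem}[\cite{CMMR16}]\label{thm:hub}
Every bipartite graph $G$ satisfies $\hub(G)\le r(G)\le 2^{\hub(G)}-1$.
\end{theorem}

Let $w$ satisfy~\eqref{eq:H}. A \emph{block} $B$ of weight $w(B)=i$ is a component of $G_i$ that has an edge. Blocks are bicliques, and they will be our letters. By~\eqref{eq:H}, all vertices of $B\cap V_s$ lie in the same blocks lighter than $B$. Call the heaviest of these $B_s$, and define $B_p$ likewise from $B\cap V_p$. Set
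\begin{equation}\label{eq:S}
S(B)=S(B_p)\cdot B\cdot S(B_s),
\end{equation}
where a block that does not exist has weight $0$ and the empty string. The displayed letter $B$ is thus strictly heavier than every other letter of $S(B)$. Let $\ell(x)$ be the string of the heaviest block containing $x$.

\begin{lemma}\label{lem:blocks}
The string $\ell(u)$ overlaps $\ell(v)$ if and only if $uv\in E$.
\end{lemma}

\begin{proof}
The blocks containing $u$, from the heaviest down, form a sequence $B,B_s,(B_s)_s,\dots$. By~\eqref{eq:S}, their strings are all suffixes of $\ell(u)$. Likewise, the strings of the blocks containing $v$ are prefixes of $\ell(v)$. So an edge $uv$ in a block $B$ gives the overlap $S(B)$.

Conversely, let $z$ be a nonempty suffix of $\ell(u)$ that is a prefix of $\ell(v)$. Take the lightest block $B$ containing $u$ with $|S(B)|\ge|z|$. Then $z$ is a suffix of $S(B)$ longer than $S(B_s)$, so $B$ is the unique heaviest letter of $z$. By symmetry, the heaviest letter of $z$ is also a block containing $v$. Hence $u$ and $v$ lie in one biclique.
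\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hub}]
Induction on~\eqref{eq:S} gives $|S(B)|\le 2^{w(B)}-1$, so Lemma~\ref{lem:blocks} yields the upper bound. For the lower bound, take the decomposition defined by a shortest overlap labeling. Two vertices with a common neighbor in $G_i$ lie in the same part and have the same $\inner_i$. This string determines $N_1,\dots,N_i$, so~\eqref{eq:H} holds.
\end{proof}

\subsection{$C_4$-free graphs}

The \emph{strict $P_4$-rule} is the $P_4$-rule with the conclusion $b>a+c$.

\begin{theorem}[\cite{CMMR16}]\label{thm:cfour}
If $G$ is bipartite and $C_4$-free, and $t$ is the least size of a decomposition that obeys the strict $P_4$-rule, then $t/2<r(G)\le t$.
\end{theorem}

\begin{proof}
If $w$ obeys the $P_4$-rule, then $2w-1$ obeys the strict rule. So Lemma~\ref{lem:cross} gives $t\le 2r(G)-1$.

Now let $w$ have size $t$ and obey the strict rule. All three-edge paths of $G$ are induced. If distinct edges $xz$ and $yz$ both have weight $i$, the rule therefore forbids any further edge of weight at most $i$ at $x$ or at $y$. Hence~\eqref{eq:H} holds and Lemma~\ref{lem:blocks} applies. Moreover, $w(B_s)+w(B_p)<w(B)$ for every block $B$. This is trivial if $B_s$ or $B_p$ does not exist. Otherwise it is the strict rule for an edge $uv$ of $B$, extended by an edge of $B_s$ at $u$ and an edge of $B_p$ at $v$. Induction on~\eqref{eq:S} now gives $|S(B)|\le w(B)\le t$.
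\end{proof}

\section{Lower bounds on readability}

The bounds in this section are read directly from the labels.

\subsection{Distinctness and the Hadamard graphs}

Let $k\ge2$ and $n=2^k$. Each part of the \emph{Hadamard graph} $H_k$ is a copy of $\mathbb F_2^k\setminus\{0\}$, and $uv$ is an edge when $\langle u,v\rangle=1$.

\begin{theorem}[\cite{CMMR16}]\label{thm:hadamard}
$r(H_k)\ge n/4+1$.
\end{theorem}

We first prove the distinctness bound of~\cite{CMMR16}, without passing through the HUB-rule.

\begin{lemma}\label{lem:dt}
If $G$ has a vertex of degree at least two, then there are distinct vertices $x,y$ in one part such that $|N(x)\setminus N(y)|$ and $|N(y)\setminus N(x)|$ are both less than $r(G)$.
\end{lemma}

\begin{proof}
Fix an overlap labeling of length $r=r(G)$ and its decomposition. Choose distinct $x,y$ with a common neighbor and with $\inner_j(x)=\inner_j(y)$, so that $j\ge0$ is as large as possible. Two vertices of $N_i(x)$ would have the same $\inner_i$, so $|N_i(x)|\le1$ for $i>j$. Thus at most $r-j$ edges at $x$ have weight above $j$. They include all edges from $x$ to $N(x)\setminus N(y)$ and, if $j=0$, also the edge to the common neighbor. So $|N(x)\setminus N(y)|<r$, and the same argument applies to $y$.
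\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hadamard}]
All degrees equal $n/2\ge2$. Distinct nonzero vectors $x,y$ are linearly independent over $\mathbb F_2$, so exactly $n/4$ vectors $z$ have $\langle x,z\rangle=1$ and $\langle y,z\rangle=0$. Apply Lemma~\ref{lem:dt}.
\end{proof}

\subsection{Almost all graphs have readability $2^{\Omega(n/\log n)}$}

Lemma~\ref{lem:cross} says that neighboring edges of similar weights create bicliques. Where bicliques are small, the weights must therefore grow geometrically.

\begin{theorem}\label{thm:exp}
Let $t\ge1$. A bipartite graph $G$ of average degree $d$ with no subgraph $K_{t+1,t+1}$ has $r(G)\ge 2^{d/t-2}$.
\end{theorem}

\begin{proof}
Take the decomposition $w$ of an overlap labeling of length $r=r(G)$, and list the edges by nondecreasing weight. For an edge $e$ at a vertex $x$, let $e_x$ be the edge $t$ places before $e$ among the edges at $x$, if there is one. The ratios $w(e)/w(e_x)$ are at least $1$. For fixed $x$ they form at most $t$ telescoping chains, so their product is at most $r^t$. For all but at most $t|V|$ edges $e=uv$, both $e_u$ and $e_v$ exist, and then $w(e_u)+w(e_v)\le w(e)$. Otherwise Lemma~\ref{lem:cross}, applied to the $t+1$ edges at $u$ from $e_u$ to $e$ and the $t+1$ edges at $v$ from $e_v$ to $e$, would give a $K_{t+1,t+1}$. For these edges the AM--GM inequality yields
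\[
\frac{w(e)}{w(e_u)}\cdot\frac{w(e)}{w(e_v)}\ge4 .
\]
Multiplying all the ratios gives $r^{t|V|}\ge4^{|E|-t|V|}$. Since $d=2|E|/|V|$, this is the claim.
\end{proof}

\begin{corollary}\label{cor:exp}
\begin{enumerate}
\item[(a)] Almost all bipartite graphs with $n$ vertices per part, and almost all digraphs on $n$ vertices, have readability at least $2^{(1/4-o(1))n/\log_2 n}$.
\item[(b)] For $n=2^k$, we have $r(H_k)\ge2^{\sqrt{n/2}-2}$.
\item[(c)] There are graphs with $\hub(G)$ arbitrarily large and $r(G)\ge2^{\hub(G)-2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Put $s=\lceil2\log_2n\rceil$. A uniformly random bipartite graph contains $K_{s,s}$ with probability at most $\binom ns^2 2^{-s^2}\le1/(s!)^2\to0$. Its average degree is $(1/2+o(1))n$ with probability tending to $1$. Take $t=s-1$. The bipartite graph associated with a uniformly random digraph is uniformly random, so the bound holds for digraphs as well.

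(b) Consider a biclique of $H_k$ with nonempty sides $X,Y$, and let $X$ span a space of dimension $\alpha$. A fixed vector of $Y$ has inner product $1$ with exactly half of this space, so $|X|\le2^{\alpha-1}$. The vectors of $Y$ satisfy $\alpha$ independent linear equations, so $|Y|\le2^{k-\alpha}$. Hence $|X||Y|\le n/2$, and we may take $t=\lfloor\sqrt{n/2}\rfloor$ and $d=n/2$.

(c) For a prime $q$, the point--line incidence graph $G$ of the projective plane over $\mathbb F_q$ is $C_4$-free and regular of degree $d=q+1$. Thus $r(G)\ge2^{d-2}$. By K\"onig's theorem, a $d$-regular bipartite graph splits into $d$ matchings. Such a decomposition satisfies~\eqref{eq:H}, so $\hub(G)\le d$. Finally, $\hub(G)>d-2$ by Theorem~\ref{thm:hub}.
\end{proof}

\section{Conclusion}

Two explicit labelings suffice for the characterizations of~\cite{CMMR16}. Each is checked by looking at one extreme object: a heaviest edge of a path, or the heaviest letter of an overlap. By Corollary~\ref{cor:exp}(c), the exponential gap between the HUB number and readability cannot be removed by a better construction.

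The largest readability of a digraph on $n$ vertices lies between $2^{\Omega(n/\log n)}$ and the bound $O(2^n)$ of~\cite{BM02}. We have not settled the conjectures of~\cite{CMMR16} that it is $\Theta(2^n)$, and that $r(H_k)$ is exponential in the number of vertices.

\begin{thebibliography}{CMMR16}

\bibitem[BM02]{BM02}
M.~D.~V. Braga and J.~Meidanis.
An algorithm that builds a set of strings given its overlap graph.
In \emph{LATIN 2002}, LNCS 2286, pages 52--63. Springer, 2002.

\bibitem[CJK$^+$18]{CJK18}
R.~Chikhi, V.~Jovi\v{c}i\'c, S.~Kratsch, P.~Medvedev, M.~Milani\v{c}, S.~Raskhodnikova, and N.~Varma.
Bipartite graphs of small readability.
arXiv:1805.04765, 2018.

\bibitem[CMMR16]{CMMR16}
R.~Chikhi, P.~Medvedev, M.~Milani\v{c}, and S.~Raskhodnikova.
On the readability of overlap digraphs.
\emph{Discrete Applied Mathematics}, 205:35--44, 2016. arXiv:1504.04616.

\bibitem[Jov16]{Jov16}
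V.~Jovi\v{c}i\'c.
Readability of digraphs and bipartite graphs.
Final project paper, University of Primorska, 2016. arXiv:1612.07113.

\end{thebibliography}

\end{document}
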